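\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\M}{{\cal M}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\LARGE Dominant block with unknown coefficients:\\[3mm]
exact seesaw distribution and a universal solar angle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The predictions of a neutrino mass matrix with a dominant $\nu_\mu-\nu_\tau$ block depend on a small parameter $\epsilon$ and on unknown coefficients, which are usually sampled numerically. We treat the coefficients analytically. For the Gaussian seesaw with three or more heavy neutrinos, we obtain the joint density of all masses, angles and phases in closed form, as a Pfaffian. We then show that the probability of a large solar angle needs no Gaussian assumption. For every basis independent distribution with three massive neutrinos, the angle exceeds $\theta_0<\pi/4$ with probability $4\epsilon^2\cot^22\theta_0+o(\epsilon^2)$. At any $\epsilon$ this probability is at most $4\epsilon^2\cot^2\theta_0$. The coefficient that controls the solar splitting has mean square exactly one in the limit of small $\epsilon$, and two further sum rules constrain $\theta_{13}$ and double beta decay.
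\end{abstract}

\section{General form of the ansatz: Exact distribution}

If the muon and tau doublets carry the same family charge \cite{fn}, the Majorana mass matrix in the basis $(\nu_e,\nu_\mu,\nu_\tau)$ is
\begin{equation}
\M=m_\nu\,DCD\sim m_\nu
\begin{pmatrix}\epsilon^2&\epsilon&\epsilon\\ \epsilon&1&1\\ \epsilon&1&1\end{pmatrix},
\qquad D=\diag(\epsilon,1,1),
\label{ans}
\end{equation}
where $0<\epsilon\le1$ and the complex symmetric matrix $C$ contains the coefficients of order one. Vissani \cite{vis} analysed this ansatz for $\epsilon=1/20$ (NFS model) and $\epsilon=8\cdot10^{-3}$ (ABE model). He found that a large solar angle $\theta$ is possible when the dominant block is nearly singular. In that case, at leading order,
\begin{equation}
\Delta m^2_{21}=\Delta m^2_{31}\;\epsilon^2\,r^2\;\frac{4\cos2\theta}{\sin^22\theta},
\label{vis}
\end{equation}
where $r$ is the modulus of an unknown coefficient. The value of $r$ and the probability of the tuning were left undetermined, pending a theory of the coefficients.

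Later work has treated $C$ as a random matrix \cite{anarchy,mc,bds}. Recent studies include a Bayesian survey of the charges \cite{isw} and a comparison of direct and seesaw masses \cite{yz}. Their predictions are numerical and refer to particular distributions. The seesaw density was written in \cite{fgm} for $\epsilon=1$, as a nine-dimensional integral. For general charges it is given in \cite{yz} as an average over the whole Dirac matrix. The closed form of \cite{mh} concerns a different ensemble, with a positive definite heavy mass matrix.

Following \cite{anarchy}, we call a distribution \emph{basis independent} if $C$ and $VCV^T$ have the same law for all $V\in U(3)$. The law of the singular values of $C$ is then still arbitrary. The class includes the direct and seesaw Gaussian ensembles of \cite{isw}. It also includes every seesaw whose Yukawa coefficients are isotropic in doublet space and independent of the heavy masses. We obtain three results.
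\begin{itemize}
\item[$i)$] The Gaussian seesaw has a closed, normalized density for every $\epsilon$, eq.~(\ref{law}).
\item[$ii)$] For \emph{all} basis independent distributions with $\det C\neq0$, a large solar angle has the same leading probability, eq.~(\ref{univ}), and $\av{r^2}=1$ in eq.~(\ref{vis}). A bound holds at finite $\epsilon$, eq.~(\ref{bound}).
\item[$iii)$] In the Gaussian seesaw with $\epsilon<1$, the two solar states prefer to interfere destructively in double beta decay, whatever the lightest mass, eq.~(\ref{phase}).
\end{itemize}

As in \cite{vis}, eq.~(\ref{ans}) is taken in the flavour basis, except where we discuss the charged leptons. We write $\M=U\diag(m_1,m_2,m_3)U^T$ with $m_1\le m_2\le m_3$, and set
$$
m_\beta^2=\sum_i|U_{ei}|^2m_i^2,\qquad
m_{\beta\beta}=\Big|\sum_iU_{ei}^2m_i\Big|,\qquad
\kappa=\epsilon^{-2}-1 .
$$
The singular values of $C$ are encoded in the polynomial
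$$\chi(y)=\det(y+CC^\dagger)=y^3+c_1y^2+c_2y+c_3 .$$
Its coefficients are $c_1=\tr CC^\dagger$, $c_2=c_3\tr(CC^\dagger)^{-1}$ and $c_3=|\det C|^2$. Inserting eq.~(\ref{ans}),
\begin{equation}
\begin{aligned}
c_1&=m_\nu^{-2}\Big[\sum_im_i^2+2\kappa\,m_\beta^2+\kappa^2m_{\beta\beta}^2\Big],
\qquad c_3=\frac{(m_1m_2m_3)^2}{\epsilon^4m_\nu^6},\\
c_2&=c_3\,m_\nu^2\Big[\sum_i\frac1{m_i^2}-2\epsilon^2\kappa\sum_i\frac{|U_{ei}|^2}{m_i^2}
+\epsilon^4\kappa^2\Big|\sum_i\frac{U_{ei}^2}{m_i}\Big|^2\Big].
\end{aligned}
\label{inv}
\end{equation}

The Gaussian seesaw with $N\ge3$ heavy neutrinos is $C=YS^{-1}Y^T$. The complex $3\times N$ matrix $Y$ has weight $e^{-\tr YY^\dagger}$, and the independent complex symmetric matrix $S$ has weight $e^{-\tr SS^\dagger/2}$. Other widths only rescale $m_\nu$, and factorized charges of the heavy neutrinos cancel in $\M$. We will show that the observables are distributed as
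\begin{equation}
\boxed{\;dP=\frac{180\,k_N}{\epsilon^8\,m_\nu^{12}}\;\Phi(c_1,c_2,c_3)\prod_{i<j}(m_j^2-m_i^2)\;dm_1^2\,dm_2^2\,dm_3^2\;dU\;}
\label{law}
\end{equation}
where $dU$ is the normalized Haar measure, $k_N=N^2(N^2-1)(N^2-4)$, and
\begin{equation}
\Phi=c_3^{(\ell-8)/2}\;\frac{\Pf\Omega[\chi]}{\Pf\Omega[1]},\qquad \ell=\min(8,N+4).
\label{pf}
\end{equation}
The antisymmetric $8\times8$ matrix $\Omega[\chi]$ has, for $i,j\le\ell$, the entries
$$
\Omega_{ij}=\int_0^\infty\!\!\int_0^\infty{\rm sgn}(y'-y)\,\phi_i(y)\phi_j(y')\,dy\,dy',
\qquad
\phi_j(y)=\frac{y^{\,j+(|N-4|-3)/2}\,e^{-y/2}}{\sqrt{\chi(y)}} .
$$
For $N=3$ it is completed by $\Omega_{i8}=\int_0^\infty\phi_i\,dy$. Thus only double integrals of elementary functions remain. The derivation has four steps.

\emph{1) From complex to real matrices.}
Consider two Euclidean spaces of dimension $n(n+1)$. The first consists of the complex symmetric $n\times n$ matrices, acted on by $U(n)$. The second consists of the real $n\times(n+1)$ matrices, acted on by $O(n)\times O(n+1)$. In both, the scalar product is ${\rm Re}\tr T^\dagger X$, and the orbits are labelled by the singular values $\sigma_i$. The two Jacobians are known \cite{anarchy,muir} to be proportional to
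$$\omega(\sigma)=\prod_i\sigma_i\prod_{i<j}|\sigma_i^2-\sigma_j^2| .$$
The constants agree, because the Gaussian integrals do. The functions $\sigma_i$ have orthonormal gradients in both spaces. Hence both Laplacians act on invariant functions as $\Delta=\omega^{-1}\sum_i\partial_i\,\omega\,\partial_i$.

Let $F$ be a symmetric polynomial in the $\sigma_i^2$. For a standard Gaussian $X$ in either space,
$$
\av{F(X)\,e^{i\,{\rm Re}\tr T^\dagger X}}=e^{-\|T\|^2/2}\,(e^{\Delta/2}F)(iT),
$$
where the argument $iT$ means $\sigma_i^2\to-\tau_i^2$, the $\tau_i$ being the singular values of $T$. The right side is the same in the two spaces. Therefore the difference of the two orbit averages of the plane wave is orthogonal to every $F$, with weight $\omega\,e^{-\sum\sigma_i^2/2}$. Polynomials are complete for this weight, so the difference vanishes. It follows that \emph{invariant distributions on the two spaces with equal characteristic functions have the same law of singular values}. (The equality of the orbit averages is a case of a general fact about Bessel functions of root systems \cite{dunkl}.)

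\emph{2) A real form of the seesaw.}
Fix $S$, with singular values $w_a$, and absorb its unitary factor in $Y$. For $T=\diag(\tau_i)$,
$${\rm Re}\tr T^\dagger C=\sum_{i,a}\frac{\tau_i}{w_a}\,{\rm Re}\,Y_{ia}^2 .$$
Each ${\rm Re}\,Y_{ia}^2=({\rm Re}\,Y_{ia}+{\rm Im}\,Y_{ia})({\rm Re}\,Y_{ia}-{\rm Im}\,Y_{ia})$ is a product of two independent standard normal variables. So $C$ has the same characteristic function as $G_1\diag(1/w_a)G_2$, where $G_1$ and $G_2$ are standard real Gaussian matrices of sizes $3\times N$ and $N\times4$.

Denote by $W_n(k,\Lambda)$ the real $n\times n$ Wishart law with $k$ degrees of freedom and covariance $\Lambda$, omitting $\Lambda$ when it is the identity. By the equality of the Jacobians, the $w_a^2$ are distributed as the eigenvalues of $A\sim W_N(N+1)$. By step 1, $C$ has the singular values of
\begin{equation}
X=G_1A^{-1/2}G_2 .
\end{equation}
The densities of $C$ and $X$, relative to Euclidean volume, are then the same function $f$ of the singular values.

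\emph{3) The density of $X$.}
Given $G_1$ and $A$, the four columns of $X$ are independent Gaussians with inverse covariance $B=(G_1A^{-1}G_1^T)^{-1}$. Their joint density is $(2\pi)^{-6}(\det B)^2e^{-\tr BH/2}$, where $H=XX^T$.

Theorem 3.2.11 of \cite{muir} states that if $A\sim W_N(k)$ and $G$ is a fixed $n\times N$ matrix of rank $n$, then $(GA^{-1}G^T)^{-1}\sim W_n(k-N+n,(GG^T)^{-1})$. With $Z=G_1G_1^T$, this gives $B\sim W_3(4,Z^{-1})$ at fixed $G_1$. That law has density $(\det Z)^2e^{-\tr ZB/2}/[2^6\Gamma_3(2)]$, where $\Gamma_3(a)=\pi^{3/2}\Gamma(a)\Gamma(a-\frac12)\Gamma(a-1)$. Now
$$\int_{B>0}(\det B)^2e^{-\tr B(Z+H)/2}\,dB=2^{12}\,\Gamma_3(4)\det(Z+H)^{-4},$$
and $\Gamma_3(4)/\Gamma_3(2)=45$. Hence
\begin{equation}
f=\frac{45}{\pi^6}\Big\langle\frac{(\det Z)^2}{\det(Z+H)^4}\Big\rangle_{Z\sim W_3(N)}
=\frac{45\,k_N}{\pi^6}\,\big\langle\det(Z+H)^{-4}\big\rangle_{Z\sim W_3(N+4)} .
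\label{f}
\end{equation}
In the last step, the factor $(\det Z)^2$ adds four degrees of freedom. Its mean is $k_N$, since $\det Z$ is a product of independent chi-square variables with $N$, $N-1$ and $N-2$ degrees of freedom.

\emph{4) The Pfaffian.}
Let $G$ and $G'$ be standard real Gaussian matrices of sizes $3\times(N+4)$ and $(N+4)\times8$. We average $\exp(-\frac12\|H^{-1/2}GG'\|^2)$ in two ways. Integrating first over $G'$ gives $(\det H)^4\av{\det(GG^T+H)^{-4}}$. Integrating first over $G$ gives $(\det H)^4\av{\det\chi(G'^TG')^{-1/2}}$. Therefore the last average in eq.~(\ref{f}) equals
\begin{equation}
\Phi=\Big\langle\prod_{a=1}^8\chi(y_a)^{-1/2}\Big\rangle ,
\label{prod}
\end{equation}
where the $y_a$ are the eigenvalues of $G'^TG'$. Of these, $8-\ell$ vanish. The others have density proportional to $\prod_ay_a^{(|N-4|-1)/2}e^{-y_a/2}\prod_{a<b}|y_a-y_b|$. The identity of de Bruijn \cite{db},
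$$\int_{0<y_1<\dots<y_\ell}\det[\phi_j(y_a)]\,d^\ell y=\Pf\Omega ,$$
then gives eq.~(\ref{pf}).

It remains to change variables. The map $C\to\M$ has Jacobian $\epsilon^8m_\nu^{12}$. The volume element of $\M$ is $4\pi^6\prod_{i<j}(m_j^2-m_i^2)\prod_idm_i^2\,dU$. Here the constant follows by integrating $e^{-\tr\M\M^\dagger}$: the total is $\pi^6$, and the ordered mass integral is $1/4$. This proves eq.~(\ref{law}).

The normalization can be checked independently for $N=3$. Since $S=Y^TC^{-1}Y$, the density of $C^{-1}$ at the origin is
$$(2\pi)^{-6}\av{|\det Y|^8}=\frac{24\cdot120\cdot360}{64\,\pi^6}=\frac{16200}{\pi^6}.$$
This must equal the limit of $c_3^4f$ at large $H$. By eq.~(\ref{f}) that limit is $45k_3/\pi^6=16200/\pi^6$.

For other doublet charges, or a given charged lepton rotation, one has $\M=m_\nu DCD^T$ with a general invertible $D$. Eq.~(\ref{law}) still holds, with $|\det D|^8$ in place of $\epsilon^8$ and with $\chi$ computed from the corresponding $C$.

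\section{Specific form of the ansatz: Large solar angle}

We now drop the Gaussian assumption. In this Section $C$ has any basis independent distribution that does not depend on $\epsilon$, and no moments are assumed to exist. We define $\theta$ by $\cos\theta=|U_{e1}|$. For normal ordering this means $\cos\theta=\cos\theta_{12}\cos\theta_{13}$.

The case of rank two is elementary. The null vector $n$ of $C$ is uniformly distributed, and the null vector of $\M$ is $D^{-1}n$. Thus $\cot\theta=|n_e|/(\epsilon\|n_\perp\|)$, where $\perp$ denotes the $\mu,\tau$ components. A uniform unit vector has $\Pr(|n_e|^2>x)=(1-x)^2$, so $\Pr(\theta\ge\theta_0)$ equals
\begin{equation}
P_2(\theta_0)=1-(1+\epsilon^2\cot^2\theta_0)^{-2}.
\label{two}
\end{equation}

For $\det C\ne0$ and $0<\theta_0<\pi/4$, we will show that at every $\epsilon$
\begin{equation}
\Pr(\theta\ge\theta_0)\le2P_2(\theta_0)\le4\epsilon^2\cot^2\theta_0 ,
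\label{bound}
\end{equation}
and that as $\epsilon\to0$
\begin{equation}
\boxed{\;\Pr(\theta\ge\theta_0)=4\epsilon^2\cot^22\theta_0+o(\epsilon^2).\;}
\label{univ}
\end{equation}
Distributions close to rank two approach eq.~(\ref{two}). Hence the first bound in eq.~(\ref{bound}) cannot be lowered by more than a factor of two.

\emph{Geometric formulation.}
Write $C=V\Sigma V^T$, with $\Sigma$ positive and diagonal, and $V$ Haar distributed and independent of $\Sigma$. Let $u=u_e,u_\mu,u_\tau$ be the columns of $V^\dagger$. Then
$$C_{\alpha\beta}=u_\alpha^\dagger\Sigma\,u_\beta^*,\qquad (C^{-1})_{\alpha\beta}=u_\alpha^T\Sigma^{-1}u_\beta .$$
A rotation of $u_\mu,u_\tau$, or a rephasing of $u$, leaves the masses, the $|U_{ei}|$ and $m_{\beta\beta}$ unchanged. These observables therefore depend only on $\Sigma$ and on a uniformly distributed point $u$ of the projective plane $\mathbb{CP}^2$.

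We give this plane the Fubini--Study distance, $\cos d(u,z)=|u^\dagger z|$ for unit vectors. Its volume is $\pi^2/2$, and an algebraic curve of degree $k$ has area $k\pi$ (Wirtinger's theorem \cite{gh}). The dominant block is singular when $(C^{-1})_{ee}=0$, that is, when $u$ lies on the smooth conic
$${\cal Q}=\{z:\ z^T\Sigma^{-1}z=0\}.$$
\emph{This conic has area $2\pi$ for every $\Sigma$}, which is the source of the universality.

At a point $u_0\in{\cal Q}$, choose an orthonormal frame $(u_0,u_l,u_h)$ with $u_l=(\Sigma^{-1}u_0)^*/\|\Sigma^{-1}u_0\|$. Then $u_l$ is normal to ${\cal Q}$ and $u_h$ is tangent to it. The $00$ and $0h$ entries of $C^{-1}$ vanish. After fixing the phase of $u_h$, we have in this frame
\begin{equation}
C=\lambda\begin{pmatrix}q&r&s\\ r&0&0\\ s&0&1\end{pmatrix},\qquad
C^{-1}=\frac1{\lambda r}\begin{pmatrix}0&1&0\\ 1&(s^2-q)/r&-s\\ 0&-s&r\end{pmatrix},
\label{frame}
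\end{equation}
with $\lambda,r>0$. Near $u_0$ the conic is
\begin{equation}
z(\zeta)=u_0+\zeta\,u_h-\tfrac12r\zeta^2\,u_l+O(\zeta^3),
\label{loc}
\end{equation}
so its principal curvatures are $\pm r$.

Following a normal geodesic for a length $t$ leads to the point $u=\cos t\;u_0+e^{i\varphi}\sin t\;u_l$. In these coordinates the normalized volume element is the standard one for a tube \cite{gray}:
\begin{equation}
\frac2{\pi^2}\,\sin t\cos t\,(\cos t-r\sin t)(\cos t+r\sin t)\;dt\,d\varphi\,dA ,
\label{tube}
\end{equation}
where $dA$ is the area element of ${\cal Q}$. The factor $\sin t\cos t$ is the Jacobi field in the $\varphi$ direction, where the sectional curvature is 4. The other two factors belong to the tangent directions, where it is 1.

\emph{The bound.}
We first show that a large $\theta$ forces $u$ to be near ${\cal Q}$. Let $v_i$ be the columns of $U$. Write the electron direction as $av_1+bv'$, with $v'$ a unit vector orthogonal to $v_1$ and $|a|=\cos\theta$. On vectors $z=\xi v_1+v'$,
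$$z^T\M^{-1}z=\sum_i\frac{(v_i^\dagger z)^2}{m_i}=\frac{\xi^2}{m_1}+\eta,\qquad|\eta|\le\frac1{m_1},$$
where $\eta$ does not depend on $\xi$. There are thus two zeros $\pm\xi$, with $|\xi|\le1$. For $\theta\ge\theta_0$, the mean of $|z_e|^2/\|z\|^2$ over these zeros is
$$
\frac{|\xi|^2\cos^2\theta+\sin^2\theta}{1+|\xi|^2}\ge\min\big(\sin^2\theta,\tfrac12\big)\ge\sin^2\theta_0 .
$$
So one of them satisfies $\|z_\perp\|/|z_e|\le\cot\theta_0$. The vector $D^{-1}z$ is a zero of the quadratic form $C^{-1}$, and for it the same ratio is at most $\epsilon\cot\theta_0$. Applying $V^\dagger$, we find
\begin{equation}
\theta\ge\theta_0\quad\Longrightarrow\quad d(u,{\cal Q})\le\rho\equiv\arctan(\epsilon\cot\theta_0).
\label{near}
\end{equation}

A shortest geodesic from ${\cal Q}$ to $u$ is normal to ${\cal Q}$ and does not pass a focal point. Along it, $0\le\cos^2t-r^2\sin^2t\le\cos^2t$. By eq.~(\ref{tube}), the probability that $d(u,{\cal Q})\le\rho$ is therefore at most
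$$\frac2{\pi^2}\,(2\pi)^2\int_0^\rho\sin t\cos^3t\,dt=2(1-\cos^4\rho)=2P_2(\theta_0).$$
This holds for each $\Sigma$, and proves eq.~(\ref{bound}).

\emph{The limit.}
Fix $\Sigma$. For small $\epsilon$, the coordinates $(t,\varphi,u_0)$ cover the tube (\ref{near}) exactly once. Put $t=\epsilon x$, so that $x\le\cot\theta_0$. The measure (\ref{tube}) becomes
\begin{equation}
4\epsilon^2\;d(x^2)\;\frac{d\varphi}{2\pi}\;\frac{dA}{2\pi}\;[1+O(\epsilon^2)].
\label{meas}
\end{equation}
Rotate eq.~(\ref{frame}) to the frame $(u,\ \cos t\,u_l-e^{-i\varphi}\sin t\,u_0,\ u_h)$. Keeping the leading power of $\epsilon$ in each entry,
$$
\M\simeq m_\nu\lambda\begin{pmatrix}\epsilon^2q&\epsilon r&\epsilon s\\
\epsilon r&-2\epsilon rx\,e^{i\varphi}&O(\epsilon)\\ \epsilon s&O(\epsilon)&1\end{pmatrix}.
$$
Removing the heavy state changes the upper $2\times2$ block only at order $\epsilon^2$. For $x>0$ that block has distinct singular values, and its diagonalization gives
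\begin{equation}
\begin{gathered}
\cot2\theta\to x,\qquad \frac{m_1}{\epsilon\,m_3}\to r\tan\theta,\qquad\frac{m_2}{\epsilon\,m_3}\to r\cot\theta,\\
\frac{m_3}{m_\nu}\to\lambda,\qquad\frac{|U_{e3}|}{\epsilon}\to|s|,\qquad\frac{m_{\beta\beta}}{\epsilon^2m_3}\to|q| .
\end{gathered}
\label{obs}
\end{equation}
The first line contains the familiar relations for a negligible $ee$ entry. It reproduces eq.~(\ref{vis}), with the same $r$.

The event $\theta\ge\theta_0$ becomes $x\le\cot2\theta_0$, and integrating (\ref{meas}) gives eq.~(\ref{univ}) at fixed $\Sigma$. The bound (\ref{bound}) is uniform in $\Sigma$. By dominated convergence, eq.~(\ref{univ}) therefore holds for any distribution of $\Sigma$.

The same argument, with a bounded continuous function of the observables inserted, gives their limiting law conditional on $\theta\ge\theta_0$. In this law $\cot^22\theta$ is \emph{uniform} on $[0,\cot^22\theta_0]$ and independent of $(\lambda,r,|s|,|q|)$. These four coefficients are found by drawing $\Sigma$ from its original distribution, and then $u_0$ uniformly by area on ${\cal Q}$.

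\emph{Sum rules.}
Averages in this limiting law obey
\begin{equation}
\boxed{\;\av{r^2}=1,\qquad3\av{|s|^2}=\av{(r^2-1)\ln r^2},\qquad\av{\lambda^2|q|^2}=2\av{\lambda^2|s|^2}.\;}
\label{sum}
\end{equation}
All the integrands are non-negative, so it suffices to prove these at fixed $\Sigma$. After averaging over $\Sigma$, both sides of the last two rules may be infinite.

For a local holomorphic parametrization $z(\zeta)$ of ${\cal Q}$, let $n_0=\|z\|^2$ and $n_1=\|\Sigma^{-1}z\|^2$. The area element is $dA=\partial\bar\partial\ln n_0\,d^2\zeta$. Eq.~(\ref{frame}) gives $\det\Sigma=\lambda^3r^2$ and $n_1/n_0=(\lambda r)^{-2}$. Hence
$$L\equiv\ln r^2=3\ln(n_0/n_1)-2\ln\det\Sigma,\qquad\psi\equiv\lambda^2|q|^2=|z^T\Sigma z|^2/n_0^2$$
are smooth functions on ${\cal Q}$.

We evaluate their derivatives in the coordinate (\ref{loc}). Up to $O(\zeta^2)$, the vector $\Sigma^{-1}z$ has components proportional to $(0,1-s\zeta,r\zeta)$, and $z^T\Sigma z=\lambda(q^*+2s^*\zeta)$. At $\zeta=0$ we have $dA=d^2\zeta$ and
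$$
\partial\bar\partial\ln n_1=r^2,\qquad\partial L=3s,\qquad\partial\bar\partial L=3(1-r^2),\qquad\partial\bar\partial\psi=\lambda^2(4|s|^2-2|q|^2).
$$
The first relation says that $r^2dA$ is the area element of the dual curve $\Sigma^{-1}{\cal Q}$. This is again a smooth conic, of area $2\pi$, so $\av{r^2}=1$. (It is the Pl\"ucker formula for a conic \cite{gh}.) Since ${\cal Q}$ has no boundary,
$$\int|\partial L|^2\,d^2\zeta=-\int L\,\partial\bar\partial L\,d^2\zeta,\qquad\int\partial\bar\partial\psi\,d^2\zeta=0 .$$
These are the other two rules.

As a check, take $C$ with weight $e^{-\tr CC^\dagger}$. The squared singular values $x_1<x_2$ of its $\mu\tau$ block have density $2(x_2-x_1)e^{-x_1-x_2}$. The squared coupling $|C_{el}|^2$ to the lighter state is an independent exponential variable of mean $1/2$. At leading order, a large angle means $x_1\le4\epsilon^2|C_{el}|^2\cot^22\theta_0$. This has probability $4\epsilon^2\cot^22\theta_0$. Conditionally on it, $\av{|C_{el}|^2}=\av{1/x_2}=1$, so that $\av{r^2}=1$.

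\emph{Charged leptons.}
It was assumed in \cite{vis} that the rotation to the flavour basis does not spoil the ansatz. We can compute its effect on eq.~(\ref{univ}). Let eq.~(\ref{ans}) hold in the basis of the family charges. Let the charged lepton mass matrix be $DE$, with $E$ independent of $C$, and suppose it tilts the electron direction by an angle $\beta$. By the triangle inequality, the physical angle $\theta'$ obeys $|\theta'-\theta|\le\beta$ and $|\theta'-\beta|\le\theta$.

If $E$ has bounded condition number, then $\beta=O(\epsilon)$ and eq.~(\ref{univ}) is unchanged.

In the opposite limit the singlet charges make the electron massless, so $E$ has rank two. If $E$ is isotropic in doublet space, $\beta$ then follows the law (\ref{two}). For fixed $b>0$, the angles $\theta$ and $\beta$ both exceed $b$ only with probability $O(\epsilon^4)$. Outside that event, $\theta'$ is within $b$ of the larger of the two. Letting $\epsilon\to0$ and then $b\to0$, the two tails add:
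\begin{equation}
\Pr(\theta'\ge\theta_0)=\epsilon^2\,(4\cot^22\theta_0+2\cot^2\theta_0)+o(\epsilon^2).
\label{ch}
\end{equation}

\emph{Comparison with data.}
For normal ordering, the global fit \cite{nufit} gives $\sin^2\theta_{12}=0.304$, $\sin^2\theta_{13}=0.0224$ and $\Delta m^2_{21}/\Delta m^2_{31}=0.0296$. Thus $\cot^2\theta=2.13$ and $\cot^22\theta=0.150$. In the flavour basis, an angle this large has probability at most $8.6\,\epsilon^2$, which is below 5\% for $\epsilon\le0.076$. No basis independent theory of the coefficients can evade this limit.

In eq.~(\ref{ch}), the charged lepton term is about seven times the neutrino term, so the rotation can be the main source of a large angle. Finally, eq.~(\ref{vis}) gives $\epsilon r\simeq0.13$. The observed splitting therefore equals its limiting mean for $\epsilon\simeq0.13$.

\section{Seesaw form of the ansatz: Majorana phases, lightest mass}

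We return to the Gaussian seesaw at finite $\epsilon$. Write $U_{ei}^2=|U_{ei}|^2e^{i\alpha_i}$ and $\alpha=\alpha_2-\alpha_1$. Monte Carlo studies find a preference for $\alpha$ near $\pi$ \cite{bds,yz}, which was explained in \cite{bds} with a simplified matrix. Eq.~(\ref{law}) yields an exact inequality.

Let $p(\alpha)$ be the density of $\alpha$ at fixed nonzero masses and fixed mixing angles. Assume $\epsilon<1$ and $|U_{e2}|^2m_2>|U_{e3}|^2m_3$. Then, for every $N\ge3$ and every distribution of the scale $m_\nu$,
\begin{equation}
p(\pi-\alpha)>p(\alpha)\qquad\mbox{whenever }\cos\alpha>0 .
\label{phase}
\end{equation}
The measured parameters satisfy the assumption for \emph{every} $m_1$ in normal ordering, because $|U_{e2}/U_{e3}|^2\simeq13$ while $m_3/m_2<6$.

To prove eq.~(\ref{phase}), insert $\chi^{-1/2}=\int_0^\infty e^{-w\chi}\,dw/\sqrt{\pi w}$ for each factor in eq.~(\ref{prod}). At fixed $c_3$, this expresses $\Phi$ as a positive superposition of functions $e^{-\gamma_1c_1-\gamma_2c_2}$ with $\gamma_1,\gamma_2>0$. The Haar measure is flat in the $\alpha_i$. By eq.~(\ref{inv}), their density is thus a positive superposition of the weights
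$$
\exp\Big[-\sum_{i<j}g_{ij}\cos(\alpha_i-\alpha_j)\Big],\qquad
g_{ij}=|U_{ei}U_{ej}|^2\Big(\gamma\,m_im_j+\frac{\gamma'}{m_im_j}\Big),
$$
with $\gamma,\gamma'>0$. An average over $m_\nu$ preserves this form. The assumption, together with $m_2\le m_3$, implies $g_{12}>g_{13}$.

Integration over $\alpha_3$ leaves $e^{-g_{12}\cos\alpha}I_0(\rho_+)$, where $I_0$ is the modified Bessel function and $\rho_\pm=|g_{13}\pm g_{23}e^{i\alpha}|$. At $\pi-\alpha$ it leaves $e^{g_{12}\cos\alpha}I_0(\rho_-)$. Since $\rho_++\rho_-\ge2g_{23}$,
$$0\le\rho_+-\rho_-=\frac{4g_{13}g_{23}\cos\alpha}{\rho_++\rho_-}\le2g_{13}\cos\alpha .$$
Using $(\ln I_0)'<1$, the second weight exceeds the first by at least the factor $e^{2(g_{12}-g_{13})\cos\alpha}>1$. This holds for each term of the superposition, which proves the claim.

For $N=3$, the factor $c_3^{-1/2}$ in eq.~(\ref{pf}) turns $\prod dm_i^2$ into $\prod dm_i$. The average over the seven remaining eigenvalues has a finite positive limit as $m_1\to0$, because $\chi(y)\ge c_2y$ and $y^{-1/2}$ is integrable at zero. So, with the other observables fixed, the density of $m_1$ tends to a nonzero constant, for any $\epsilon$. For Gaussian $C$ it vanishes linearly. This is an exact counterpart of the suppression of $m_1$ found numerically in \cite{yz}.

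\section{Conclusions and open questions}

Several predictions of the dominant block ansatz follow from basis independence alone. At small $\epsilon$ it fixes the probability of the tuning, the distribution of the large solar angle, and the mean square of the coefficient $r$. By eqs.~(\ref{obs}) and (\ref{sum}), it also ties $\theta_{13}$ to the spread of the solar splitting, and the mean of $m_{\beta\beta}^2$ to that of $2\epsilon^2|U_{e3}|^2m_3^2$. For the Gaussian seesaw, the full distribution is now known at every $\epsilon$. Table~1 evaluates the solar formulas for three values of $\epsilon$ considered in \cite{vis}.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
&bound (\ref{bound})&leading term (\ref{univ})&rank two (\ref{two})\\
\hline
ABE, $\epsilon=8\cdot10^{-3}$&$5.5\cdot10^{-4}$&$3.8\cdot10^{-5}$&$2.7\cdot10^{-4}$\\
NFS, $\epsilon=1/20$&$0.021$&$0.0015$&$0.011$\\
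$\epsilon=0.2$&$0.30$&$0.024$&$0.15$\\
\hline
\end{tabular}
\caption{Probability of an angle $\theta$ at least as large as observed, for the ansatz in the flavour basis.}
\end{table}

The results have three limitations.\\
1) Basis independence is a hypothesis. Scans that confine each modulus to a fixed interval do not satisfy it.\\
2) The convergence in eq.~(\ref{univ}) is not uniform in the distribution, as the rank two case shows. We have not estimated the corrections at $\epsilon\simeq0.2$. There one should use eq.~(\ref{bound}), or eq.~(\ref{law}) for the Gaussian seesaw.\\
3) We have not conditioned on the charged lepton masses, nor included renormalization effects. The sum rules are ensemble averages, conditioned only on the solar angle.

It remains open whether the factor of two in eq.~(\ref{bound}) can be removed. If so, a massless lightest neutrino would be the most favourable case for large solar mixing at every $\epsilon$.

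\begin{thebibliography}{99}
\bibitem{fn} C.D. Froggatt and H.B. Nielsen, Nucl. Phys. B147 (1979) 277; J. Sato and T. Yanagida, Phys. Lett. B430 (1998) 127; N. Irges, S. Lavignac and P. Ramond, Phys. Rev. D58 (1998) 035003.
\bibitem{vis} F. Vissani, JHEP 9811 (1998) 025, hep-ph/9810435.
\bibitem{anarchy} L.J. Hall, H. Murayama and N. Weiner, Phys. Rev. Lett. 84 (2000) 2572; N. Haba and H. Murayama, Phys. Rev. D63 (2001) 053010.
\bibitem{mc} J. Sato and T. Yanagida, Phys. Lett. B493 (2000) 356; F. Vissani, Phys. Lett. B508 (2001) 79; G. Altarelli, F. Feruglio and I. Masina, JHEP 0301 (2003) 035.
\bibitem{bds} W. Buchm\"uller, V. Domcke and K. Schmitz, arXiv:1111.3872.
\bibitem{isw} M. Ibe, S. Shirai and K. Watanabe, JHEP 03 (2025) 150, arXiv:2412.19484.
\bibitem{yz} B. Yu and R. Zhou, arXiv:2611.01305.
\bibitem{fgm} J.-F. Fortin, N. Giasson and L. Marleau, Phys. Rev. D94 (2016) 115004, and arXiv:1702.07273.
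\bibitem{mh} A.M. Mathai and H.J. Haubold, arXiv:2411.08517.
\bibitem{muir} R.J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.
\bibitem{dunkl} M. de Jeu, Trans. Amer. Math. Soc. 358 (2006) 4225; M. R\"osler, Compos. Math. 143 (2007) 749.
\bibitem{db} N.G. de Bruijn, J. Indian Math. Soc. 19 (1955) 133.
\bibitem{gh} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.
\bibitem{gray} A. Gray, \emph{Tubes}, 2nd ed., Birkh\"auser, 2004.
\bibitem{nufit} I. Esteban, M.C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J.P. Pinheiro and T. Schwetz, NuFit 7.0, arXiv:2612.27390.
\end{thebibliography}

\end{document}
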